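\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\K}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\del}{\partial}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Differential operators on prime algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

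\begin{abstract}
We prove a symbol theorem for the differential operators of Lunts and Rosenberg. It applies to all finitely generated simple algebras, to the free algebras of finite rank $n>1$, and to a ring of quotients of every finitely generated prime algebra. The algebra of symbols is the multiplication algebra tensored with a Hopf subalgebra of the shuffle algebra on the outer derivations, cut out by Massey products. In characteristic $0$ we deduce a cohomological criterion for generation by derivations, and we show that the differential operators on any finitely generated algebra form a domain whenever those of order $0$ do. We also decide simplicity for formally smooth complex algebras, and prove a converse and a quantum version of the symbol theorem.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $\K$ and an associative $\K$-algebra $R$ with $1\neq 0$. Lunts and Rosenberg \cite{LR} extended Grothendieck's definition of differential operators to this generality. They obtain a filtered subalgebra $D(R)=\bigcup_r D^r(R)$ of $\Hom_\K(R,R)$, in which $D^0(R)$ is generated by the left and right multiplications and $D^1(R)$ contains the derivations. For a graded algebra with a bicharacter they also define a larger algebra $D_q(R)$ of quantum differential operators.

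The commutative theory rests on the symbol theorem: if $R$ is smooth and $\K$ has characteristic $0$, then $\gr D(R)$ is the symmetric algebra on the derivations \cite[\S 16]{Gr}. Noncommutative algebras have been treated one family at a time. Iyer \cite{I} determined $D(R)$ for Azumaya and Heisenberg algebras, and Iyer and Jordan \cite{IJ} studied $D_q(R)$ for quantum planes and tori. On the free algebra, Iyer and McCune \cite{IM} found differential operators that are not polynomials in derivations. They showed that these operators multiply by shuffles up to lower terms and that $D(R)$ is simple, and they conjectured that $D(R)$ is a domain in characteristic $0$.

The purpose of this paper is a general noncommutative symbol theorem. We call a prime algebra \emph{closed} if its derivations are determined by their values on one finite set, its extended centroid is its centre, and its X-inner derivations are inner. Section \ref{S:prelim} gives the definition in elementary terms. Finitely generated simple algebras, finitely generated division rings, and free algebras of finite rank $n>1$ are closed.

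In Section \ref{S:closed} we prove the main result, Theorem \ref{T:symbol}. For a closed algebra $R$ with centre $C$, in any characteristic,
\[
\gr D(R)\;\cong\;(R\otimes_C R^o)\otimes_C S(R),
\]
where $S(R)$ is the Hopf subalgebra of the shuffle algebra on $\HH^1(R)$ defined by the vanishing of matric Massey products. For a function field in characteristic $0$ it consists of the symmetric tensors, and for a free algebra it is the whole shuffle algebra. It follows that, in characteristic $0$, the algebra $D(R)$ is generated by multiplications and derivations if and only if the cup product $\Lambda^2_C\HH^1(R)\to \HH^2(R)$ is injective.

Section \ref{S:prime} removes the hypothesis that $R$ be closed. Every finitely generated prime algebra $R$ has a closed ring of quotients $Q$, and $D(R)$ embeds in $D(Q)$. Hence, for \emph{every} finitely generated algebra in characteristic $0$, the ring $D(R)$ is a domain if and only if $D^0(R)$ is (Theorem \ref{T:domain}). The conjecture of \cite{IM} is a special case. In Section \ref{S:smooth} we show that, for a finitely generated formally smooth algebra over $\CC$, the ring $D(R)$ is simple exactly when $R$ has no nontrivial idempotent ideals.

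Section \ref{S:examples} shows that the main theorem is sharp: over $\Q$, every graded Hopf subalgebra of the shuffle algebra on a finite dimensional space is some $S(R)$. We also find that, when $R$ is itself the ring of differential operators on a smooth affine variety, $S(R)$ is the graded algebra of Chen's iterated integrals. This gives a simple noetherian domain whose differential operators are not generated in bounded order. Section \ref{S:quantum} proves the symbol theorem for quantum differential operators, with quantum shuffles in place of shuffles.

We owe several ideas to earlier work. The independence argument in Proposition \ref{P:free} goes back to Martindale \cite{Ma}. The subalgebra generated by multiplications and derivations is described by Kharchenko's theory of differential identities \cite{K1}, which Chuang \cite{Chu} extended to higher and skew derivations. Our concern is the whole of $D(R)$ and its multiplication. The dictionary between Massey products and triangular representations is that of May \cite{May} and Dwyer \cite{Dw}, and $S(R)$ is modelled on Chen's description of the fundamental group \cite{Che}. Pimenov \cite{Pi} constructed a symbol map on formally smooth algebras for a different notion of differential operator. For commutative rings, differential operators have been expressed through Hochschild cochains in \cite{Ha,J}.

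The characteristic of $\K$ is arbitrary except where we specify it.

\section{Preliminaries}\label{S:prelim}

Ideals are two sided, derivations are $\K$-linear, and $\K$ acts centrally on all bimodules. For an $R$-bimodule $M$ put $[m,a]=ma-am$ and $Z(M)=\{m\mid [m,R]=0\}$. We write $H^i(R,M)$ for Hochschild cohomology, $\HH^i(R)=H^i(R,R)$, and $[\delta]\in\HH^1(R)$ for the class of a derivation $\delta$.

Let $\lambda_a,\rho_a$ be the left and right multiplications by $a$. We make $E=\Hom_\K(R,R)$ a bimodule by $a\varphi b=\lambda_a\varphi\lambda_b$. The subbimodules $D^r=D^r(R)$ of $E$ are defined in \cite{LR} by
\[
D^{-1}=0,\qquad Z_r=Z(E/D^{r-1}),\qquad D^r/D^{r-1}=RZ_r .
\]
Thus $Z_0=\rho_R\cong R^o$, and $D^0$ is spanned by the $\lambda_a\rho_b$. One has $D^rD^s\subset D^{r+s}$ \cite{LR}. As in \cite{IM}, $\Delta(R)$ denotes the subalgebra generated by $D^1$.

\begin{lemma}\label{L:int}
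Every derivation $d:R\to E$ has the form $d(a)=[\varphi,a]$ with $\varphi\in E$. If $d(R)\subset D^{r-1}$, then $\varphi\in D^r$.
\end{lemma}
\begin{proof}
Put $\varphi(a)=d(a)(1)$. Evaluating $d(ab)=d(a)b+ad(b)$ at $1$ gives $\varphi(ab)-a\varphi(b)=d(a)(b)$.
\end{proof}

\begin{definition}
A \emph{unipotent representation of length $r$} is a $\K$-algebra homomorphism $\theta:R\to M_n(R)$ which is block upper triangular, with blocks $\theta_{ij}$ for $0\le i\le j\le r$, and such that $\theta_{ii}(a)$ is the scalar matrix $a$. Empty blocks are allowed. A bimodule is \emph{unipotent of length $r$} if it has a chain of subbimodules $0=M_{-1}\subset\dots\subset M_r=M$ whose quotients are finite direct sums of copies of $R$.
\end{definition}

We use Latin indices for the blocks of $\theta$ and Greek indices for its entries $\theta_{\alpha\beta}\in E$. The entries satisfy
\begin{equation}\label{E:leib}
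\theta_{\alpha\beta}\lambda_a=\sum_\gamma\lambda_{\theta_{\alpha\gamma}(a)}\theta_{\gamma\beta},
\qquad
\theta_{\alpha\beta}\rho_a=\sum_\gamma\rho_{\theta_{\gamma\beta}(a)}\theta_{\alpha\gamma}.
\end{equation}
So the entries of $\theta_{i,i+1}$ are derivations and, by induction on $j-i$, the entries of $\theta_{ij}$ represent elements of $Z_{j-i}$. Let $T^r\subset D^r$ be the span of all $\lambda_a\rho_b\theta_{\alpha\beta}$ with $\theta$ of length $r$.

\begin{lemma}\label{L:T}
$T^r$ is the directed union of the images of the bimodule maps $F:M\to E$ with $M$ unipotent of length $r$.
\end{lemma}
\begin{proof}
Lift central bases of the quotients $M_i/M_{i-1}$ to a left basis $\{m_\alpha\}$ of $M$. The formula $m_\alpha a=\sum_\beta\theta_{\alpha\beta}(a)m_\beta$ defines a unipotent representation of length $r$, and every such representation arises in this way. Applying $F$ to this formula and evaluating at $1$, we get
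\[
F(m_\alpha)=\sum_\beta\rho_{c_\beta}\theta_{\alpha\beta},\qquad c_\beta=F(m_\beta)(1).
\]
Conversely, by \eqref{E:leib} this expression defines a bimodule map for any $c_\beta\in R$. Direct sums make the union directed.
\end{proof}

\begin{lemma}\label{L:unobs}
If $\HH^2(R)=0$, then for any derivations $\delta_1,\dots,\delta_r$ of $R$ there is a unipotent representation with $1\times1$ blocks and $\theta_{i-1,i}=\delta_i$.
\end{lemma}
\begin{proof}
In terms of the Hochschild differential, the equations to be solved are $d\theta_{ij}=-\sum_{i<l<j}\theta_{il}\cup\theta_{lj}$. If they hold for smaller values of $j-i$, then the right side is a cocycle, hence a coboundary.
\end{proof}

For a vector space $H$ over a field $C$, the \emph{shuffle algebra} $\Sh(H)=\bigoplus_r H^{\otimes r}$ is the commutative Hopf algebra with the deconcatenation coproduct and the product
\begin{equation}\label{E:shuffle}
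(v\otimes s)*(w\otimes t)=v\otimes\bigl(s*(w\otimes t)\bigr)+w\otimes\bigl((v\otimes s)*t\bigr),\qquad v,w\in H.
\end{equation}
In characteristic $0$ it is a polynomial algebra over $C$ \cite{Ra}.

\begin{definition}\label{D:closed}
A prime algebra $R$ is \emph{closed} if it has the following two properties.
\begin{enumerate}
\item[(F)] There is a finite set $X\subset R$ on which no nonzero derivation of $R$ vanishes.
\item[(C)] If $I$ is a nonzero ideal, $\delta$ is a derivation of $R$, and $f:I\to R$ is a right $R$-module map with $f(ax)=af(x)+\delta(a)x$ for $a\in R$, $x\in I$, then there is $q\in R$ with $f(x)=qx$ for all $x\in I$.
\end{enumerate}
\end{definition}

In (C) it follows that $\delta(a)=[q,a]$. In particular, every bimodule map $I\to R$ is multiplication by a central element. Applying this to the map $cR\to R$, $ca\mapsto a$, for central $c\neq0$, shows that the centre is a field.

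A prime algebra is \emph{symmetrically closed} if it equals its symmetric Martindale ring of quotients. Explicitly, whenever a right module map $f$ and a left module map $h$ from nonzero ideals to $R$ satisfy $h(y)x=yf(x)$, there is $q\in R$ with $f(x)=qx$ and $h(y)=yq$. This implies (C), on taking $h=f-\delta$. Simple algebras are symmetrically closed, and by a theorem of Kharchenko so are the free algebras of rank greater than $1$ \cite{K2,Pa}. Property (F) holds if $R$ is finitely generated as an algebra or as a division algebra.

\section{Differential operators on closed algebras.}\label{S:closed}

In this section $R$ is closed, $C$ is its centre, $\otimes$ means $\otimes_C$, and $H=\HH^1(R)$.

\begin{proposition}\label{P:free}
For every $r$, the multiplication map $R\otimes Z_r\to D^r/D^{r-1}$ is bijective.
\end{proposition}
\begin{proof}
The map is onto by definition. Assume that it is injective in degrees less than $r$. Fix a nonzero ideal $I$, and let
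\[
P_s=\{\varphi\in E\mid [\varphi,R]\subset D^s,\ \varphi I\subset D^s\}.
\]
We claim that $P_s=D^s$ for $-1\le s<r$. An element of $P_{-1}$ is some $\rho_b$ with $Ib=0$, so it is zero. Let $s\geq 0$ and $\varphi\in P_s$. Choose a $C$-basis $\{z_\alpha\}$ of $Z_s$. Modulo $D^{s-1}$ there are unique expansions
\[
[\varphi,a]\equiv\sum_\alpha\delta_\alpha(a)z_\alpha,\qquad
\varphi x\equiv\sum_\alpha f_\alpha(x)z_\alpha\qquad(a\in R,\ x\in I).
\]
Each $\delta_\alpha$ is a derivation and each $f_\alpha$ is right linear. From $\varphi ax=a\varphi x+[\varphi,a]x$ we get $f_\alpha(ax)=af_\alpha(x)+\delta_\alpha(a)x$. By (C), $f_\alpha(x)=q_\alpha x$ and $\delta_\alpha(a)=[q_\alpha,a]$ for some $q_\alpha\in R$. By (F) almost all $\delta_\alpha$ vanish, so almost all $q_\alpha$ lie in $C$. For a fixed nonzero $x\in I$ almost all $q_\alpha x$ vanish. Hence almost all $q_\alpha$ are zero. Subtracting from $\varphi$ a lift of $\sum q_\alpha z_\alpha$ leaves an element of $P_{s-1}$, and the claim follows by induction on $s$. The case $s=r-1$ says that no nonzero element of $Z_r$ is killed by a nonzero ideal.

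Now suppose that $z_1,\dots,z_n\in Z_r$ are independent over $C$ but dependent over $R$, with $n$ minimal. The relations $\sum a_iz_i=0$ form a subbimodule of $R^n$. By minimality it projects isomorphically onto a nonzero ideal $I$ in the first coordinate. The other coordinates are then bimodule maps $I\to R$, so they are multiplications by elements $c_i\in C$. Thus $I(z_1+\sum_{i>1}c_iz_i)=0$, a contradiction.
\end{proof}

The space $Z=\bigoplus_r Z_r$ is the centralizer of $R$ in $\gr D(R)$. It is therefore a graded $C$-algebra, and $\gr D(R)\cong R\otimes Z$ as algebras.

Let $r\ge1$, and let $\varphi$ represent $z\in Z_r$. By Proposition \ref{P:free} and (F) there is a finite expansion $[\varphi,a]\equiv\sum_i\delta_i(a)z_i$ modulo $D^{r-2}$, with derivations $\delta_i$ and $z_i\in Z_{r-1}$. Put
\[
\nabla z=\sum_i[\delta_i]\otimes z_i\in H\otimes Z_{r-1}.
\]
Writing the $z_i$ in a basis shows that this does not depend on the expansion. Changing $\varphi$ by an element of $D^{r-1}$ changes the coefficients by inner derivations. So $\nabla$ is well defined, and it is $C$-linear. Set $\nabla=0$ on $Z_0$. Define $\sigma:Z_r\to H^{\otimes r}\otimes R^o$ by $\sigma(\rho_b)=b$ for $r=0$, and by $\sigma=(1\otimes\sigma)\nabla$ for $r\geq1$.

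\begin{proposition}\label{P:sigma}
The map $\sigma:Z\to\Sh(H)\otimes R^o$ is an injective homomorphism of graded algebras.
\end{proposition}
\begin{proof}
Suppose that $r\ge1$ and $\nabla z=0$, and take the $z_i$ above independent. Then $\delta_i(a)=[q_i,a]$ with $q_i\in R$. After subtracting from $\varphi$ a lift of $\sum q_iz_i$ we have $[\varphi,R]\subset D^{r-2}$. Hence $\varphi\in D^{r-1}$ and $z=0$. By induction, $\sigma$ is injective.

Let $\nabla z=\sum[\delta_i]\otimes z_i$ and $\nabla w=\sum[\epsilon_j]\otimes w_j$. Since $[\varphi\psi,a]=[\varphi,a]\psi+\varphi[\psi,a]$, and $z$ commutes with $R$ in $\gr D(R)$, we have
\begin{equation}\label{E:nabla}
\nabla(zw)=\sum_i[\delta_i]\otimes z_iw+\sum_j[\epsilon_j]\otimes zw_j .
\end{equation}
This is the recursion \eqref{E:shuffle}, so $\sigma(zw)=\sigma(z)\sigma(w)$ by induction on the total degree.
\end{proof}

\begin{lemma}\label{L:finite}
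Every finite subset of $D^r$ lies in a subbimodule of $D^r$ which is unipotent of length $r$.
\end{lemma}
\begin{proof}
Lift $C$-bases of $Z_0,\dots,Z_r$ to operators $\varphi_\alpha$, and write $|\alpha|=s$ if $\varphi_\alpha$ comes from $Z_s$. By Proposition \ref{P:free} they form a left $R$-basis of $D^r$. Write $\varphi_\alpha a=\sum_\beta\theta_{\alpha\beta}(a)\varphi_\beta$. Then $\theta_{\alpha\alpha}$ is the identity, the other $\theta_{\alpha\beta}$ vanish unless $|\beta|<|\alpha|$, and $\theta_{\alpha\beta}(ab)=\sum_\gamma\theta_{\alpha\gamma}(a)\theta_{\gamma\beta}(b)$.

Let $Y$ be the smallest set of indices which supports the given operators and which contains $\beta$ whenever $\alpha\in Y$ and $\theta_{\alpha\beta}(X)\ne0$. It is finite, since each $\alpha$ brings in finitely many new indices $\beta$, all with $|\beta|<|\alpha|$. We show that $\theta_{\alpha\beta}=0$ for $\alpha\in Y$ and $\beta\notin Y$, by induction on $|\alpha|-|\beta|$. If $|\beta|<|\gamma|<|\alpha|$, then $\theta_{\gamma\beta}=0$ or $\theta_{\alpha\gamma}=0$, according as $\gamma$ is or is not in $Y$. So $\theta_{\alpha\beta}$ is a derivation. It vanishes on $X$, hence it is zero. Therefore $\bigoplus_{\alpha\in Y}R\varphi_\alpha$ is the required bimodule.
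\end{proof}

\begin{definition}\label{D:S}
For a unipotent representation $\theta$ of length $r$, form the matrix product
\[
[\theta]=[\theta_{01}]\otimes[\theta_{12}]\otimes\dots\otimes[\theta_{r-1,r}],
\]
whose entries lie in $H^{\otimes r}$. Let $S_r$ be the $C$-span of the entries of all such products, with $S_0=C$, and let $S(R)=\bigoplus_r S_r$.
\end{definition}

By the equations in the proof of Lemma \ref{L:unobs}, the blocks of $\theta$ form a defining system for a matric Massey product, together with a cochain showing that the product vanishes.

\begin{theorem}\label{T:symbol}
Let $R$ be a closed algebra with centre $C$.
\begin{enumerate}
\item $D^r=T^r$ for every $r$.
\item $S(R)$ is a graded Hopf subalgebra of $\Sh(H)$, and there is an isomorphism of graded algebras
\[
\gr D(R)\cong(R\otimes_CR^o)\otimes_CS(R).
\]
It sends the entries of the corner block $\theta_{0r}$ of a unipotent representation to the entries of $[\theta]$.
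\item $S_1=H$, and $S_2$ is the kernel of the cup product $H\otimes_CH\to\HH^2(R)$. If $\HH^2(R)=0$, then $S(R)=\Sh(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas \ref{L:T} and \ref{L:finite}.

(2) Propositions \ref{P:free} and \ref{P:sigma} embed the algebra $\gr D(R)$ in $R\otimes\Sh(H)\otimes R^o$. By \eqref{E:leib}, $\nabla\theta_{ir}=[\theta_{i,i+1}]\otimes\theta_{i+1,r}$ as matrices, so $\sigma(\theta_{0r})=[\theta]$. All other blocks have order less than $r$. By (1), the image of $D^r/D^{r-1}$ is therefore $R\otimes S_r\otimes R^o$. The intersection of the whole image with $\Sh(H)$ is $S(R)$, which is thus a subalgebra.

If $\theta$ has length $r+s$, its principal submatrices $\theta'$ and $\theta''$ on the blocks $0,\dots,r$ and $r,\dots,r+s$ are unipotent representations, and $[\theta]=[\theta']\otimes[\theta'']$. Hence $S_{r+s}\subset S_r\otimes S_s$. So $S(R)$ is a connected graded subbialgebra, and therefore a Hopf subalgebra.

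(3) Every derivation is the corner of a representation of length $1$. A row $(\delta_i)$ and a column $(\epsilon_i)$ of derivations are the blocks $\theta_{01},\theta_{12}$ of a representation of length $2$ exactly when $\sum\delta_i\cup\epsilon_i$ is a coboundary. This gives $S_2$. The last assertion is Lemma \ref{L:unobs}.
\end{proof}

\begin{corollary}\label{C:der}
Let $R$ be closed and let $\K$ have characteristic $0$. The following are equivalent:
\begin{enumerate}
\item $D(R)=\Delta(R)$;
\item $D^2\subset\Delta(R)$;
\item the cup product $\Lambda^2_C\HH^1(R)\to\HH^2(R)$ is injective.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Sigma=\bigoplus\Sigma_r\subset\Sh(H)$ be the symmetric tensors, and lift an ordered basis of $H$ to derivations $\delta_i$. Then $D^1=D^0+\sum D^0\delta_i$. Since $[\delta_i,D^0]\subset D^0$ and $[\delta_i,\delta_j]\in D^1$, the ordered monomials in the $\delta_i$ span $\Delta(R)$ as a left $D^0$-module. Their symbols $[\delta_{i_1}]*\dots*[\delta_{i_r}]$ form a basis of $\Sigma$. So the top terms of a combination of such monomials cannot cancel, and the filtration induced from $D(R)$ has $\gr\Delta(R)=D^0\otimes\Sigma$.

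Thus (1) means $S(R)=\Sigma$, and (2) means $S_2=\Sigma_2$. The cup product is alternating on $H$, so (3) also means $S_2=\Sigma_2$. Finally $S_r\subset H^{\otimes i}\otimes S_2\otimes H^{\otimes(r-i-2)}$ for $0\le i\le r-2$. If $S_2=\Sigma_2$, each element of $S_r$ is therefore fixed by the adjacent transpositions, and $S(R)=\Sigma$.
\end{proof}

\begin{remark}
For a function field in characteristic $0$, condition (3) holds by the Hochschild--Kostant--Rosenberg theorem, and we recover the classical symbol theorem. For $R=\K\langle x_1,\dots,x_n\rangle$ with $n>1$ we have $\HH^2(R)=0$, so
\[
\gr D(R)\cong R\otimes R^o\otimes\Sh(\HH^1(R)).
\]
The operator $\del_{(i_1,\dots,i_r)}^{(a_1,\dots,a_r)}$ of \cite{IM} is the corner of a unipotent representation, and its symbol is $[\del_{i_1}^{a_1}]\otimes\dots\otimes[\del_{i_r}^{a_r}]$.
\end{remark}

\begin{remark}\label{R:lie}
Let $\K$ have characteristic $0$ and let $\dim_CH<\infty$. The graded dual of $S(R)$ is a quotient Hopf algebra of the tensor algebra on the primitive elements $H^*$. By the Milnor--Moore theorem it is $U(\fn(R))$ for a graded Lie algebra $\fn(R)$ generated by $\fn(R)_1=H^*$. By the Poincar\'e--Birkhoff--Witt theorem, $S(R)$ is a polynomial algebra with $\dim\fn(R)_r$ generators of degree $r$.
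\end{remark}

\section{Differential operators on prime algebras.}\label{S:prime}

In this section $R$ is prime but need not be closed. We begin with the ideals of $D(R)$.

\begin{proposition}\label{P:prime}
Every nonzero ideal $\fa$ of $D(R)$ contains $\lambda_I\rho_J$ for some nonzero ideals $I,J$ of $R$. In particular, $D(R)$ is prime.
\end{proposition}
\begin{proof}
Let $r$ be minimal with $\fa\cap D^r\ne0$. Choose representatives $\varphi_1,\dots,\varphi_n$ of elements of $Z_r$, with $n$ minimal, such that $\fa$ meets the bimodule $M_n=D^{r-1}+\sum_{i\le n}R\varphi_i$ nontrivially. Then $\fa\cap M_n$ embeds in $M_n/M_{n-1}$, which is a quotient of $R$. So there are an ideal $I$ and a nonzero bimodule map $j:I\to\fa$.

The map $h(x)=j(x)(1)$ is left linear and $j(x)(b)=h(xb)$. In particular $h(y)\neq0$ for some $y\in I$. Now $j(x)(by)=h(xby)=xbh(y)$, so $\lambda_x\rho_{h(y)}=j(x)\rho_y\in\fa$ for all $x\in I$. Take $J=Rh(y)R$. The product of two nonzero ideals of $D(R)$ thus contains some $\lambda_{II'}\rho_{J'J}\neq0$.
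\end{proof}

\begin{proposition}\label{P:simple}
Suppose that $D(R)=\bigcup_rT^r$, as is the case when $R$ is closed. Then $D(R)$ is a simple ring if and only if $R$ is a simple $D(R)$-module.
\end{proposition}
\begin{proof}
Write $D=D(R)$. A nonzero proper submodule $I$ of $R$ is an ideal, and the annihilator of $R/I$ is a proper ideal of $D$ containing $\lambda_I$. This proves one implication, for any algebra.

Suppose that $R$ is a simple module. For an ideal $\fb$ of $D$, the ideals $\{a\mid\lambda_a\in\fb\}$ and $\{a\mid\rho_a\in\fb\}$ of $R$ are stable under every $\theta_{\alpha\beta}$. This follows from the two formulas \eqref{E:leib}, by increasing induction on $\beta$ and decreasing induction on $\alpha$ respectively. So an ideal of $D$ containing a nonzero $\lambda_a$ or $\rho_a$ is all of $D$.

Next, for every $\psi\in D$ and every ideal $J\neq0$ there is an ideal $J'\ne0$ with $\rho_{J'}\psi\subset D\rho_J$. Indeed, the $\psi$ with this property form a subalgebra containing $D^0$. By \eqref{E:leib},
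\[
\rho_y\theta_{\alpha\beta}=\theta_{\alpha\beta}\rho_y-\sum_{\gamma<\beta}\rho_{\theta_{\gamma\beta}(y)}\theta_{\alpha\gamma}.
\]
So if $J'$ serves for all $\theta_{\alpha\gamma}$ with $\gamma<\beta$, then $JJ'$ serves for $\theta_{\alpha\beta}$.

Let $\fa\neq0$ be an ideal of $D$. By the last paragraph,
\[
\fb=\{\varphi\in D\mid\rho_J\varphi\subset\fa\text{ for some ideal }J\ne0\}
\]
is an ideal. It contains a nonzero $\lambda_a$ by Proposition \ref{P:prime}, so $1\in\fb$. Then $\fa$ contains a nonzero $\rho_a$, and $\fa=D$.
\end{proof}

For the rest of the section $R$ is also \emph{finitely generated}, and $Q$ is its maximal symmetric ring of quotients \cite{La}. The letters $J$ and $L$ now denote dense right and dense left ideals of $R$. Nonzero ideals are dense on both sides. The ring $Q\supset R$ has the following properties \cite{La}.
\begin{enumerate}
\item[(Q1)] For each $q\in Q$ there are $J,L$ with $qJ\subset R$ and $Lq\subset R$.
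\item[(Q2)] If $qJ=0$ or $Lq=0$, then $q=0$.
\item[(Q3)] If a right module map $f:J\to Q$ and a left module map $h:L\to Q$ satisfy $h(y)x=yf(x)$, then $f(x)=qx$ and $h(y)=yq$ for some $q\in Q$.
\end{enumerate}
Property (Q3) is usually stated for maps into $R$. The form above follows by restricting to the dense one sided ideals $f^{-1}(R)$ and $h^{-1}(R)$ and using (Q2).

Call an $R$-bimodule \emph{complete} if it satisfies (Q2) and (Q3) in place of $Q$. An extension of complete bimodules is complete: solve (Q3) in the quotient, subtract a lift of the solution, and solve in the subbimodule. So every unipotent $Q$-bimodule is complete.

\begin{lemma}\label{L:extend}
Let $M$ be a unipotent $Q$-bimodule. Every derivation $d:R\to M$ extends uniquely to a derivation $Q\to M$. Moreover, $Q$ is closed.
\end{lemma}
\begin{proof}
The first part is the usual argument for rings of quotients; compare \cite{V}. Given $q$, take $J,L$ as in (Q1). The maps $f(x)=d(qx)-qd(x)$ and $h(y)=d(yq)-d(y)q$ are right and left linear, and
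\[
h(y)x=d(yqx)-d(y)qx-yqd(x)=yf(x).
\]
So there is a unique $d(q)\in M$ with $d(q)x=d(qx)-qd(x)$ for all $x$ in some dense right ideal, and any extension must take this value. The resulting map is linear. For $q,q'\in Q$ and $x$ in a small enough dense right ideal,
\[
d(qq')x=d(q)q'x+qd(q'x)-qq'd(x)=\bigl(d(q)q'+qd(q')\bigr)x,
\]
so it is a derivation.

The algebra $Q$ is prime by (Q1) and (Q2). It satisfies (F) by the uniqueness just proved, with $X$ a generating set of $R$. Let $I,f,\delta$ be as in (C) for $Q$. Applying (Q3) to $f$ and $f-\delta$ on the nonzero ideal $I\cap R$, we find $q$ with $f(x)=qx$ there. For any $x\in I$ choose $J$ with $xJ\subset I\cap R$. Then $(f(x)-qx)J=0$, so $f(x)=qx$.
\end{proof}

\begin{theorem}\label{T:embed}
Every $\varphi\in D^r(R)$ is the restriction of a unique $\tilde\varphi\in D(Q)$, and $\tilde\varphi\in D^r(Q)$. The map $\varphi\mapsto\tilde\varphi$ is an embedding of algebras $D(R)\to D(Q)$.
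\end{theorem}
\begin{proof}
The operators in $D(Q)$ which vanish on $R$ form an $R$-bimodule $N$. Suppose $N\neq0$. By Lemma \ref{L:finite}, $N$ meets a unipotent $Q$-bimodule $M\subset D(Q)$ nontrivially. Filter $M$ with quotients $Q$. The first nonzero intersection of $N$ with a term of this filtration embeds in $Q$, and its image contains a nonzero ideal $I$ of $R$. We get an injective bimodule map $j:I\to N\cap M$. By completeness, $j(x)=mx=xm$ for some $m\in M$. Then $[m,R]I=0$, so $m$ commutes with $R$, and by Lemma \ref{L:extend} it commutes with $Q$. Thus $m=\rho_b$ with $b\in Q$. But $xb=j(x)(1)=0$ for $x\in I$, so $b=0$, a contradiction. This proves uniqueness.

We prove existence by induction on $r$, the case $r=-1$ being trivial. By uniqueness, extension is an $R$-bimodule map, so we may assume $[\varphi,R]\subset D^{r-1}(R)$. Extending each $[\varphi,a]$ gives a derivation $d:R\to D^{r-1}(Q)$. Since $R$ is finitely generated, $d(R)$ lies in a unipotent $Q$-subbimodule of $D^{r-1}(Q)$. So $d$ extends to $Q$. By Lemma \ref{L:int}, $d(q)=[\psi,q]$ for some $\psi\in D^r(Q)$. Adding a right multiplication, we arrange $\psi(1)=\varphi(1)$. For $a\in R$ we then have $\psi(a)=d(a)(1)+a\varphi(1)=\varphi(a)$.

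Finally, $\tilde\varphi\tilde\psi$ restricts to $\varphi\psi$ for $\varphi,\psi\in D(R)$, so extension is multiplicative.
\end{proof}

\begin{theorem}\label{T:domain}
Let $R$ be any finitely generated algebra over a field of characteristic $0$. Then $D(R)$ is a domain if and only if $D^0(R)$ is a domain.
\end{theorem}
\begin{proof}
Suppose that $D^0(R)$ is a domain. Then so is $R$, and we may form $Q$, with centre $C$. We first show that $D^0(Q)=Q\otimes_CQ^o$ is a domain.

Let $u=\sum p_i\otimes q_i\ne0$, with the $q_i$ independent over $C$. By (Q1) and (Q2) there is $y\in R$ such that the $yp_i$ lie in $R$ and are not all zero. Then $(y\otimes1)u\neq0$. Choose $J$ with $q_iJ\subset R$ for all $i$. Writing $(y\otimes1)u$ with independent first factors and using (Q2), we find $x\in J$ with $(y\otimes x)u\ne0$. So $u$ has a nonzero left multiple in $D^0(R)$. Symmetrically, it has a nonzero right multiple there. A relation $uv=0$ with $u,v\ne0$ would therefore give zero divisors in $D^0(R)$.

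By Theorem \ref{T:symbol}, $\gr D(Q)$ embeds in $D^0(Q)\otimes_C\Sh(\HH^1(Q))$, which is a polynomial ring over the domain $D^0(Q)$. Hence $D(Q)$ and its subalgebra $D(R)$ are domains. The converse is trivial.
\end{proof}

\begin{corollary}
In characteristic $0$, the differential operators on a free algebra of finite rank $n>1$ form a domain.
\end{corollary}
\begin{proof}
Here $D^0(R)=R\otimes_\K R^o$, which is a domain by comparison of leading monomials.
\end{proof}

The theorem fails in characteristic $p$, where $(d/dx)^p=0$ on $\K[x]$.

\section{Differential operators on formally smooth algebras.}\label{S:smooth}

An algebra $R$ is \emph{formally smooth} if the kernel $\Omega_R$ of the multiplication $R\otimes_\K R\to R$ is a projective bimodule. Then $H^2(R,-)=0$, derivations lift along surjections of bimodules, and $R$ is left and right hereditary \cite{CQ}. Free algebras, free group algebras, path algebras and coordinate rings of smooth affine curves are examples. In this section $R$ is finitely generated and formally smooth.

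\begin{proposition}\label{P:smooth}
$D^r=T^r$ for every $r$.
\end{proposition}
\begin{proof}
This is clear for $r=0$. Suppose that $[\varphi,R]\subset D^{r-1}=T^{r-1}$. By Lemma \ref{L:T} and finite generation, $[\varphi,R]\subset F(M)$ for a bimodule map $F:M\to E$ with $M$ unipotent of length $r-1$. Lift $a\mapsto[\varphi,a]$ to a derivation $d:R\to M$. The rule $ma=am+d(a)$ makes $M\oplus Rm$ a unipotent bimodule of length $r$, and $F$ extends to it by $F(m)=\varphi$. Hence $\varphi\in T^r$.
\end{proof}

\begin{lemma}\label{L:detect}
Let $\fm$ be a maximal ideal such that $B=R/\fm$ has centre $\K$. If $u\in\fm^n$ and $u\notin\fm^{n+1}$, with $n\geq 1$, then $\varphi(u)\notin\fm$ for some $\varphi\in D^n$.
\end{lemma}
\begin{proof}
Put $N=\fm/\fm^2$ and $P=B\otimes_R\Omega_R\otimes_RB$. The universal derivation gives an exact sequence of $B$-bimodules $0\to N\to P\to\Omega_B\to0$ \cite[\S2]{CQ}. It splits as a sequence of right modules, because $\Omega_B$ is right free. Also $P$ is a summand of a free bimodule $W$. So $N\to W$ is right split, and the map $N^{\otimes_Bn}\to W^{\otimes_Bn}$ is injective, as one sees by replacing the factors from left to right.

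Write $u=\sum y_1\cdots y_n$ with all $y_i\in\fm$. The tensor $t=\sum\bar y_1\otimes\dots\otimes\bar y_n\in N^{\otimes_Bn}$ is nonzero, since it maps to the class of $u$ in $\fm^n/\fm^{n+1}$. A basis of $W$ decomposes $W^{\otimes_Bn}$ into copies of $B^{\otimes_\K(n+1)}$, and $t$ has a nonzero component $\sum b_0\otimes\dots\otimes b_n$ in one of them.

The ring $B\otimes_\K B^o$ is simple, so it acts faithfully on $B$. Using this $n$ times, we find $c_1,\dots,c_n\in B$ with $\sum b_0c_1b_1\cdots c_nb_n\neq0$. Hence there are bimodule maps $\ell_i:W\to B$ with $(\ell_1\otimes\dots\otimes\ell_n)(t)\ne0$. Their restrictions to $P$ correspond to derivations $R\to B$, which lift to derivations $\delta_i$ of $R$. We obtain
\[
\sum\delta_1(y_1)\cdots\delta_n(y_n)\notin\fm.
\]
Take $\theta$ as in Lemma \ref{L:unobs}. For $y\in\fm$ the matrix $\theta(y)$ is strictly upper triangular modulo $\fm$. So $\theta_{0n}(u)$ is congruent to the displayed sum.
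\end{proof}

\begin{theorem}\label{T:smooth}
Let $R$ be a finitely generated formally smooth algebra over an uncountable algebraically closed field. The following are equivalent:
\begin{enumerate}
\item $D(R)$ is a simple ring;
\item $R$ is a simple $D(R)$-module;
\item the only ideals of $R$ with $I^2=I$ are $0$ and $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
We saw in Proposition \ref{P:simple} that (1) implies (2) for any algebra. If $\theta$ has length $r$ and $I$ is an ideal, then $\theta(I)$ is strictly block upper triangular modulo $I$, so $\theta_{\alpha\beta}(I^{r+1})\subset I$. By Proposition \ref{P:smooth}, idempotent ideals are therefore submodules, and (2) implies (3).

Assume (3). We need two facts about hereditary rings, of a kind found in \cite[Chapter 1]{Sc}. First, $R$ is prime. Indeed, a nonzero ideal $I$ is a projective right module, so its trace ideal is nonzero and idempotent, hence equal to $R$. If $II'=0$, then $I'$ kills the trace ideal on the right, so $I'=0$.

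Second, $J=\bigcap_nI^n$ is zero for every proper ideal $I$. For a projective right module $P$ one has $\bigcap PI^n=PJ$, because this holds for free modules; the same is true on the left. Taking $P=I$ gives $J=IJ$, and hence $J=I^nJ$ for all $n$. Since $J$ is a projective left module, $J=\bigcap I^nJ=J^2$. So $J=0$.

Now let $I$ be a proper $D(R)$-submodule of $R$, and let $\fm\supset I$ be a maximal ideal. The centre of $R/\fm$ is a field of at most countable dimension over $\K$, so it is $\K$. By Lemma \ref{L:detect}, $I\subset\bigcap\fm^n=0$. This is (2), and (1) follows from Propositions \ref{P:simple} and \ref{P:smooth}.
\end{proof}

\section{Rings of differential operators and group algebras.}\label{S:examples}

In this section $\K$ has characteristic $0$. Let $\Gamma$ be a group with $\Hom(\Gamma,\K)$ finite dimensional, let $\Gamma_r$ be its lower central series, and put $\fn(\Gamma)=\bigoplus_r(\Gamma_r/\Gamma_{r+1})\otimes_\Z\K$. Call a matrix representation $\pi$ of $\Gamma$ over $\K$ \emph{unipotent} if it is block upper triangular with identity diagonal blocks. The entries of $\pi_{i,i+1}$ lie in $\Hom(\Gamma,\K)$. Let $S_r(\Gamma)$ be the span of the entries of all products $\pi_{01}\otimes\dots\otimes\pi_{r-1,r}$.

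\begin{lemma}\label{L:group}
$\bigoplus_r S_r(\Gamma)$ is the graded dual of $U(\fn(\Gamma))$, embedded by the transposes of the multiplication maps $\fn(\Gamma)_1^{\otimes r}\to U(\fn(\Gamma))_r$.
\end{lemma}
\begin{proof}
Let $\fa$ be the augmentation ideal of $\K\Gamma$. Quillen's theorem \cite{Qu} states that $\bigoplus\fa^r/\fa^{r+1}=U(\fn(\Gamma))$. If $\pi$ has blocks indexed by $0,\dots,r$, then $\pi(\fa^{r+1})=0$, and the corner block of $\pi((g_1-1)\cdots(g_r-1))$ is $\pi_{01}(g_1)\cdots\pi_{r-1,r}(g_r)$. So $S_r(\Gamma)\subset(\fa^r/\fa^{r+1})^*$. The action of $\Gamma$ on $\K\Gamma/\fa^{r+1}$ by right multiplication gives equality.
\end{proof}

\begin{lemma}\label{L:standard}
Let $B\subset R$ be a subalgebra with $H^1(B,R)=0$. Every unipotent representation $\theta$ of $R$ is conjugate to one with the same classes $[\theta_{i,i+1}]$ which sends each $b\in B$ to the scalar matrix $b$.
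\end{lemma}
\begin{proof}
Suppose that $\theta_{ij}(B)=0$ for $0<j-i<s$. Then the entries of $\theta_{i,i+s}$ restrict to derivations $B\to R$, so $\theta_{i,i+s}(b)=bu_i-u_ib$ for matrices $u_i$ over $R$. Let $u$ have the block $u_i$ in position $(i,i+s)$ and zeros elsewhere. Replacing $\theta$ by $(1+u)\theta(1+u)^{-1}$ increases $s$ by one, and changes the $\theta_{i,i+1}$ at most by inner derivations.
\end{proof}

We call a representation which is scalar on $B$ \emph{standard}.

\begin{theorem}\label{T:chen}
Let $B$ be the coordinate ring of a smooth connected complex affine variety $Y$, and let $R=D(B)$. Then $R$ is closed with centre $\CC$, and $\fn(R)\cong\fn(\pi_1(Y))$.
\end{theorem}
\begin{proof}
Recall that $R$ is a finitely generated simple noetherian domain with centre $\CC$, that it is the enveloping algebra of $B$ and its vector fields, and that $B$ is its own centralizer \cite[Chapter 15]{MR}. In particular $R$ is closed. The values of a derivation $B\to R$ have bounded order, since $B$ is finitely generated. So Lemma \ref{L:int}, applied to $B$, gives $H^1(B,R)=0$.

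Let $\theta$ be standard and let $\xi$ be a vector field. Then $\omega(\xi)=\theta(\xi)-\xi$ commutes with $B$, so it has entries in $B$, and it is $B$-linear in $\xi$. Thus $\omega$ is a strictly block upper triangular matrix of $1$-forms. The map $\theta$ preserves brackets of vector fields exactly when $d\omega+\omega\wedge\omega=0$. Conversely, each such flat $\omega$ defines a standard representation.

In length $1$ this says that every class in $\HH^1(R)$ comes from a closed form. The derivation attached to a closed form kills $B$, so it is inner exactly when it is induced by an element of $B$, that is, when the form is exact. By Grothendieck's comparison theorem, periods identify $\HH^1(R)$ with $\Hom(\pi_1(Y),\CC)$.

The monodromy $\pi$ of the system $dv=v\omega$ is unipotent, and $\pi_{i,i+1}(\gamma)=\int_\gamma\omega_{i,i+1}$. Conversely, let a unipotent $\pi$ be given. By Deligne \cite{De}, monodromy is an equivalence from algebraic connections with regular singularities to representations of $\pi_1(Y)$. So $\pi$ comes from a filtered connection with trivialized quotients. As $Y$ is affine, the filtration of the underlying bundle splits. We get a flat $\omega$ whose monodromy is conjugate to $\pi$ by a block unipotent matrix, and so has the same blocks $\pi_{i,i+1}$. Hence $S_r=S_r(\pi_1(Y))$, and Lemma \ref{L:group} applies.
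\end{proof}

To obtain other groups we use a theorem of Minasyan \cite{Mi}: every countable group $\Gamma$ is the outer automorphism group of a finitely generated torsion-free group $N$ which has Kazhdan's property (T) and exactly two conjugacy classes. Such an $N$ is infinite and simple. Put $G=\operatorname{Aut}(N)$, so that $N\subset G$ and $G/N=\Gamma$.

\begin{theorem}\label{T:group}
If $\Hom(\Gamma,\K)$ is finite dimensional, then $R=\K G$ is closed with centre $\K$, and $\fn(R)\cong\fn(\Gamma)$.
\end{theorem}
\begin{proof}
The centralizer in $N$ of any $g\ne1$ is a proper subgroup, so it has infinite index. Hence the centralizer of $N$ in $R$ is $\K$. Further,
\begin{equation}\label{E:indep}
\text{if }\ \sum_iu_inv_i=0\ \text{ for all }n\in N,\ \text{ then }\ \sum_iu_i\otimes v_i=0\ \text{ in }R\otimes_\K R.
\end{equation}
Otherwise fix $g\otimes h$ in the support of the tensor. For each $n$ there must be another $g'\otimes h'$ in the support with $gnh=g'nh'$, and then $g'\neq g$. The $n$ which satisfy one such equation form a coset of the centralizer of $g^{-1}g'$. By B.~H.~Neumann's lemma, finitely many cosets of infinite index cannot cover $N$. This proves \eqref{E:indep}, and in particular $R$ is prime.

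Next we show that $H^1(B,R)=0$ for $B=\K N$. This is the first cohomology of $N$ acting on $R$ by conjugation, and this module is $\Q Y$ for an $N$-set $Y$. By property (T), a cocycle with values in $\Q Y$ has the form $n\mapsto nv-v$ with $v$ a real square summable function on $Y$ \cite[Theorem 2.12.4]{BHV}. Consider the Schreier graph of $Y$ for a finite generating set of $N$. The function $v$ changes value along only finitely many edges. We may set $v=0$ on the orbits with no such edge. Deleting these edges cuts the remaining orbits into finitely many components. On each of them $v$ is constant, and on the infinite ones it is zero. So $v$ has finite support, and a $\Q$-linear projection $\mathbb R\to\Q$ makes it rational.

If $\theta$ is standard, then $\pi(g)=g^{-1}\theta(g)$ commutes with $N$, so it has entries in $\K$. Thus the standard representations are exactly the maps $g\mapsto g\pi(g)$ with $\pi$ a unipotent representation of $\Gamma$. In particular, the derivations which kill $N$ are $g\mapsto\chi(g)g$ with $\chi\in\Hom(\Gamma,\K)$. Such a derivation is inner only if it is zero, because the centralizer of $N$ is $\K$. So $\HH^1(R)=\Hom(\Gamma,\K)$. Property (F) holds with $X$ consisting of generators of $N$ and finitely many elements of $G$ which separate the $\chi$.

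Let $I,f,\delta$ be as in (C). Subtracting a left multiplication from $f$, and the corresponding inner derivation from $\delta$, we may assume $\delta(N)=0$. For $x,y\in I$ and $n\in N$ we have $f(y)nx=f(ynx)=ynf(x)+\delta(y)nx$. By \eqref{E:indep}, $(f(y)-\delta(y))\otimes x=y\otimes f(x)$. Fixing $y\neq0$ shows that $f$ is multiplication by a scalar. So $R$ is closed, and Lemmas \ref{L:group} and \ref{L:standard} give $\fn(R)\cong\fn(\Gamma)$.
\end{proof}

\begin{corollary}\label{C:converse}
Let $\fn=\bigoplus_{r\ge1}\fn_r$ be a graded Lie algebra over $\Q$, generated by a finite dimensional $\fn_1$. There is a closed $\K$-algebra $R$ with centre $\K$ and $\fn(R)\cong\fn\otimes_\Q\K$. In particular, for $\K=\Q$, every graded Hopf subalgebra of the shuffle algebra on a finite dimensional space is isomorphic to some $S(R)$.
\end{corollary}
\begin{proof}
Make $P_r=\prod_{s\ge r}\fn_s$ a group by the Campbell--Hausdorff formula, and let $x_1,\dots,x_d$ be a basis of $\fn_1$. For $r\geq 1$, every element of $P_{r+1}$ is a product of group commutators $\prod_i(x_i,y_i)$ with $y_i\in P_r$. This follows by successive approximation: adding $t_i\in\fn_s$ to $y_i$ changes the product by $\sum[x_i,t_i]$ modulo $P_{s+2}$, and $\fn_{s+1}=\sum[x_i,\fn_s]$.

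Start from the countable set $\bigcup\fn_r$. Close it under the group operations and under the choice of such $y_i$, for every $r$. The result is a countable subgroup $\Gamma\subset P_1$ with $\Gamma_r=\Gamma\cap P_r$ for all $r$. So $\bigoplus\Gamma_r/\Gamma_{r+1}=\fn$, and Theorem \ref{T:group} applies. For the last assertion, a graded Hopf subalgebra $S$ lies in $\Sh(S_1)$, and as in Remark \ref{R:lie} it is dual to some $U(\fn)$.
\end{proof}

\begin{corollary}\label{C:order}
Let $R$ be as in Theorem \ref{T:chen} or Theorem \ref{T:group}. Then $D^m(R)$ generates $D(R)$ if and only if $\fn(R)_{m+1}=0$.
\end{corollary}
\begin{proof}
The entries of standard representations commute with one another. For $\K G$ they are diagonal in the basis $G$. For $D(B)$, applying $\theta$ to the entries of $\theta'$ gives the homomorphism which is scalar on $B$ and sends $\xi$ to $\xi+\omega(\xi)\otimes1+1\otimes\omega'(\xi)$, and applying $\theta'$ to the entries of $\theta$ gives the same one.

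So homogeneous polynomial generators of $S(R)$ lift to commuting operators $p_i$. By Theorem \ref{T:symbol}, the monomials in the $p_i$ of weighted degree at most $r$ form a left $D^0$-basis of $D^r$. Let $D'$ be the left $D^0$-span of the monomials in those $p_i$ whose order is at most $m$. For these $p_i$ we have $p_iD^0\subset D^m\subset D'$ and $D'p_i\subset D'$. Hence $D'$ is the subalgebra generated by $D^m$. It equals $D(R)$ exactly when $S(R)$ has no generator of degree greater than $m$. Now use Remark \ref{R:lie}.
\end{proof}

\begin{remark}
For affine space we recover the equality $D(R)=D^0(R)$ for the Weyl algebras; see \cite{I}. For $Y=\CC\setminus\{0,1\}$ the fundamental group is free of rank $2$. So the differential operators on the simple noetherian domain $\CC[x,x^{-1},(x-1)^{-1}]\langle d/dx\rangle$ are not generated in bounded order. Their symbols are the words in $dx/x$ and $dx/(x-1)$, which index the multiple polylogarithms.
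\end{remark}

\section{Quantum differential operators.}\label{S:quantum}

Let $G$ be a group of automorphisms of a finitely generated algebra $R$. Put $D_G^{-1}=0$. Let $D^r_G$ be the bimodule generated by those $\varphi\in E$ for which there is $g\in G$ with $\varphi a-g(a)\varphi\in D_G^{r-1}$ for all $a\in R$. Since $g\lambda_a=\lambda_{g(a)}g$, each $D^r_G$ is stable under composition with $G$ on either side. Writing now $Z_r=Z(E/D_G^{r-1})$, we therefore have
\[
D^r_G/D_G^{r-1}=\sum_{g\in G}RZ_rg .
\]
The Leibniz rule for commutators gives $D_G^rD_G^s\subset D_G^{r+s}$, by induction on $r+s$.

If $R$ is graded and $G$ is the group of grading automorphisms attached to a bicharacter, then $D_G(R)=\bigcup D^r_G$ is the filtered algebra $D_q(R)$ of \cite{LR,IM}. The definition there asks that $\varphi$ be homogeneous, but this makes no difference. A derivation from $R$ to a graded bimodule is a finite sum of homogeneous derivations, and Lemma \ref{L:int} turns each of these into a homogeneous operator.

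From now on $R$ is finitely generated, prime and symmetrically closed, with centre $C$, and $\otimes$ means $\otimes_C$. We assume that $G$ fixes $C$ pointwise and that no $g\ne1$ in $G$ is inner. A \emph{$g$-derivation} is a linear map with $\delta(ab)=\delta(a)g(b)+a\delta(b)$. It is \emph{inner} if $\delta(a)=qg(a)-aq$ for some $q\in R$.

\begin{lemma}\label{L:twist}
Let $I\neq0$ be an ideal and $\delta$ a $g$-derivation. Let $f:I\to R$ be additive, with $f(xa)=f(x)g(a)$ and $f(ax)=af(x)+\delta(a)g(x)$. Then $f(x)=qg(x)$ and $\delta(a)=qg(a)-aq$ for some $q\in R$. If $\delta=0$, then either $q=0$, or $g=1$ and $q\in C$.
\end{lemma}
\begin{proof}
The map $fg^{-1}$ is right linear on $g(I)$, the map $h=f-\delta$ is left linear on $I$, and $h(y)g(x)=yf(x)$. Since $R$ is symmetrically closed, this gives $q$, and the formula for $\delta$ follows. If $\delta=0$ and $q\ne0$, then $qR=Rq$, so $q$ is not a zero divisor. The pair of maps $qa\mapsto a$ and $aq\mapsto a$ provides an inverse of $q$. So $g$ is inner, whence $g=1$ and $q$ is central.
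\end{proof}

Let $V_g$ be the $C$-space of $g$-derivations modulo inner ones, and let $V=\bigoplus_gV_g$. The group $G$ acts on $V$ by conjugation, with $gV_h=V_{ghg^{-1}}$. Define a product on $\Sh_G(V)=\bigoplus V^{\otimes r}$, with unit $1$, by
\[
(v\otimes s)*(w\otimes t)=v\otimes\bigl(s*g(w\otimes t)\bigr)+w\otimes\bigl((v\otimes s)*t\bigr),\qquad v\in V_g,\ w\in V.
\]
With the order of the tensor factors reversed, this is Rosso's quantum shuffle algebra \cite{Ro}. Its subalgebra generated by $V$ is the Nichols algebra of $V$. Give $\Sh_G(V)\otimes R^o$ the product
\begin{equation}\label{E:qprod}
(s\otimes b)(t\otimes c)=(s*t)\otimes b\cdot(g_r\cdots g_1)(c),\qquad s\in V_{g_1}\otimes\dots\otimes V_{g_r},
\end{equation}
where the dot is the product of $R^o$.

\begin{theorem}\label{T:quantum}
There is a $G$-stable graded subalgebra $S_G(R)\subset\Sh_G(V)$, containing the Nichols algebra of $V$, such that $\gr D_G(R)$ is isomorphic to the skew group ring
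\[
\bigl(R\otimes(S_G(R)\otimes R^o)\bigr)\#G .
\]
If $R$ is formally smooth, then $S_G(R)=\Sh_G(V)$.
\end{theorem}
\begin{proof}
We first show, by induction on $r$, that $D_G^r/D_G^{r-1}=\bigoplus_g(R\otimes Z_r)g$. Define $P_s$ as in Proposition \ref{P:free}, using $D^s_G$. For $0\le s<r$ and $\varphi\in P_s$, expand
\[
[\varphi,a]\equiv\sum\delta_{\alpha,g}(a)z_\alpha g,\qquad\varphi x\equiv\sum f_{\alpha,g}(x)z_\alpha g \pmod{D_G^{s-1}}.
\]
Each pair $(f_{\alpha,g},\delta_{\alpha,g})$ satisfies the hypotheses of Lemma \ref{L:twist}, so it comes from some $q_{\alpha,g}\in R$. Almost all $\delta_{\alpha,g}$ vanish, so almost all $q_{\alpha,g}$ lie in $C$. Evaluating at one nonzero $x\in I$ shows that almost all of them are zero. Subtracting a lift of $\sum q_{\alpha,g}z_\alpha g$ takes $\varphi$ into $P_{s-1}$. Hence $P_{r-1}=D_G^{r-1}$, and no nonzero element of $Z_r$ is killed by a nonzero ideal.

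Take a shortest nontrivial relation $\sum a_iz_ig_i=0$, with the $z_i$ in a fixed basis of $Z_r$ and the pairs $(z_i,g_i)$ distinct. We may assume $g_1=1$. As before, the coordinates of such relations define bimodule maps from a nonzero ideal $I$ to the $Rg_i$. By Lemma \ref{L:twist} these vanish when $g_i\neq1$, and are multiplications by elements of $C$ when $g_i=1$. So $I$ kills a nonzero element of $Z_r$, which is impossible. We conclude that $\gr D_G(R)=(R\otimes Z)\#G$, where $G$ acts on $Z=\bigoplus Z_r$ by conjugation.

If $\varphi$ represents $z\in Z_r$, write $[\varphi,a]\equiv\sum_i\delta_i(a)z_ig_i$ modulo $D_G^{r-2}$, where $\delta_i$ is a $g_i$-derivation and $z_i\in Z_{r-1}$. Put $\nabla z=\sum[\delta_i]\otimes z_i\in V\otimes Z_{r-1}$. Since $[qz_ig,a]=(qg(a)-aq)z_ig$, changing $\varphi$ by an element of $D_G^{r-1}$ amounts to changing the coefficients by arbitrary inner skew derivations. So $\nabla$ is well defined and, for $r\geq1$, injective. Conjugating the expansion shows that $\nabla$ commutes with $G$. If $\nabla w=\sum[\epsilon_j]\otimes w_j$, then \eqref{E:nabla} becomes
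\[
\nabla(zw)=\sum_i[\delta_i]\otimes z_ig_i(w)+\sum_j[\epsilon_j]\otimes zw_j .
\]
The product \eqref{E:qprod} obeys the same recursion. Iterating $\nabla$ thus gives an equivariant embedding of algebras $\sigma:Z\to\Sh_G(V)\otimes R^o$.

To find its image, lift bases of the $Z_r$ to operators $\varphi_\alpha$. The $\varphi_\alpha g$ form a left $R$-basis of $D_G(R)$. Given any $c_\alpha\in R$, let $f:D_G(R)\to R$ be the left linear map with $f(\varphi_\alpha g)=c_\alpha$, and put $F(\psi)(a)=f(\psi a)$. Then $F:D_G(R)\to E$ is a bimodule map with $F(\psi g)=F(\psi)g$. So it preserves each $D_G^r$, and it induces maps on the $Z_r$ which commute with $\nabla$. On $Z_0$ it sends $\varphi_\alpha$ to $\rho_{c_\alpha}$, so it is an arbitrary $C$-linear endomorphism of $R^o$. Hence $\sigma(Z)$ is stable under all $C$-linear endomorphisms of the last tensor factor. Therefore $\sigma(Z)=S_G(R)\otimes R^o$, where $S_G(R)=\{s\mid s\otimes1\in\sigma(Z)\}$. This is a $G$-stable graded subalgebra. It contains $V$, because $[\delta,a]=\lambda_{\delta(a)}g$ for a $g$-derivation $\delta$.

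Finally let $R$ be formally smooth. For a $g$-derivation $\delta$ and $z\in Z_{r-1}$, the derivation $a\mapsto\delta(a)zg$ lifts from $D_G^{r-1}/D_G^{r-2}$ to $D_G^{r-1}$. Lemma \ref{L:int} then gives an element of $Z_r$ whose image under $\nabla$ is $[\delta]\otimes z$. So $\nabla$ and $\sigma$ are onto.
\end{proof}

\begin{corollary}
Let $R=\K\langle x_1,\dots,x_n\rangle$ with $n>1$, graded by $\Z^n$, and let $G$ be the group of grading automorphisms attached to any bicharacter. Then
\[
\gr D_q(R)\cong\bigl(R\otimes(\Sh_G(V)\otimes R^o)\bigr)\#G .
\]
\end{corollary}
\begin{proof}
The algebra $R$ is symmetrically closed and formally smooth, its centre is $\K$, and its units are scalars.
\end{proof}

\begin{remark}
For a prime algebra which is not closed, Theorem \ref{T:embed} locates $D(R)$ inside $D(Q)$ but does not identify its image. For commutative $R$ this is the problem of describing the differential operators on a singular variety. We also do not know whether the algebras in Corollary \ref{C:converse} can be taken simple or noetherian.
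\end{remark}

\end{document}
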